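\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb{R}}
\def\D{\nabla}
\def\e{\varepsilon}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\begin{document}

\title{Infinitely many positive standing waves with competing
coefficients: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} --
We consider the equation $-\Delta u+a(x)u+b(x)u^q-u^p=0$ in $H^1(\R^N)$,
where $1<q<p$, $p$ is subcritical, $a$ tends to $a_\infty$ from below and
$b\ge0$ vanishes at infinity. Cerami and Molle proved that it has infinitely
many positive solutions if $b$ is small and, in a suitable cone, decays more
slowly than an exponential that bounds $a_\infty-a$.

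We give a short proof of their theorem. The nonlinear constraints of the
original argument are replaced by a quadratic penalty, which makes the action
convex near multi-bump functions, uniformly in the number of bumps.\par}

\section{Introduction}

This paper is about positive solutions of
\[
(P)\qquad -\Delta u+a(x)u+b(x)u^q-u^p=0\ \text{ in }\R^N,\qquad u\in H^1(\R^N),
\]
where $N\ge2$, $1<q<p$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. No symmetry is
imposed on the coefficients. They are measurable and satisfy
\begin{itemize}
\item[$(h_1)$] $a(x)\to a_\infty>0$ and $b(x)\to0$ as $|x|\to\infty$;
\item[$(h_2)$] $a_0:=\inf a>0$ and $\alpha(x):=a_\infty-a(x)\ge0$;
\item[$(h_3)$] $b\ge0$ and $b\in L^\infty(\R^N)$.
\end{itemize}

The background is the case in which $b=0$ and $a$ tends slowly to $a_\infty$
\emph{from above}. There, Wei and Yan \cite{WY} found infinitely many positive
solutions for a class of radial potentials. Cerami, Passaseo and Solimini
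\cite{CPS} replaced symmetry by the smallness of $a-a_\infty$. Their max-min
method has lately been adapted to logarithmic and sublinear equations
\cite{LWZ,ZZ}. Ao and Wei \cite{AW} gave another approach, based on two
Lyapunov--Schmidt reductions. Results that do not need smallness are in
\cite{DWY,MP}.

These solutions look like distant copies, or \emph{bumps}, of the ground state
$w$ of $-\Delta w+a_\infty w=w^p$. Bringing two bumps together lowers the
action, while a potential above $a_\infty$ raises it, so one can try to
maximize over the positions of the bumps. Under $(h_2)$ the potential also
lowers the action. Cerami and Molle \cite{CM} discovered that a small term
$b(x)u^q$ is enough to restore the balance. Our purpose is to give a simpler
proof of their result, in the following form.

\begin{teo}\label{T}
Assume $(h_1)$, $(h_2)$, $(h_3)$. Let $\cD=\{s\zeta: s>0,\ \zeta\in\Theta\}$,
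where $\Theta\subset S^{N-1}$ is open, and let
$B_d(\bar\zeta)\subset\overline\cD$ for some $\bar\zeta\in\Theta$ and
$d\ge\frac12$. Suppose that, for some $\eta\in(0,\sqrt{a_\infty})$ and $c>0$,
\[
(h_4)\qquad \alpha(x)\le c\,e^{-\eta|x|}\ \text{ in }\cD,\qquad
\lim_{|x|\to\infty,\ x\in\cD}b(x)\,e^{\eta|x|}=+\infty .
\]
There is $B>0$, depending only on $N,p,q$ and $a$, such that $(P)$ has
infinitely many positive solutions whenever $|b|_\infty<B$.

Moreover, given $\e>0$, we can choose $B$, now depending on $\e$ too, so that
for every $k\ge1$ there are a positive solution $u_k$ and points
$y_1,\dots,y_k$, at mutual distances at least $1/\e$, with
$|u_k-\max_i w(\cdot-y_i)|_\infty\le\e$.
\end{teo}

This contains \cite[Theorem 1.1]{CM}, where $\eta<\sqrt{a_0}$ is required. As
in \cite[proof of Proposition 3.8]{CM}, the bound on $\alpha$ is understood to
hold almost everywhere in $\overline\cD$. This is automatic if $\partial\cD$
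has measure zero or if $a$ is continuous.

The proof in \cite{CM}, which is the only one we know, splits each function at
a small level and imposes a Nehari constraint and a barycenter constraint on
each part above that level. The minimizers are not known in advance to be
unique, or close to copies of $w$. Their shape is found by a chain of
compactness arguments. The Lagrange multipliers are then removed by a blow-up
analysis of the difference of two minimizers.

We use no such constraints. We prescribe a height $t_i$ and a center $y_i$ for
each bump, and we add to the action the squares of $N+1$ linear moments of
$u-t_iw(\cdot-y_i)$. The penalized functional is uniformly convex on a set
defined by a pointwise upper bound (Lemma \ref{convex}). This one estimate
gives a unique minimizer, its shape, the differentiability of the minimum
value, and the gain in action produced by a new bump. We then maximize over
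heights and centers together. At an interior maximum the moments solve an
invertible homogeneous linear system, so the penalty vanishes. We need neither
the expansions of the interaction between bumps nor the second reduction used
in \cite{AW}. Apart from standard elliptic theory, we rely only on the
classical properties of $w$ listed in Lemma \ref{ground}, which \cite{CM} uses
as well.

Several ideas are borrowed. The max-min strategy and the induction on the
number of bumps come from \cite{CPS,CM}. So does the use of the pointwise
maximum of two functions in Lemma \ref{remove}; compare
\cite[Propositions 4.1 and 4.4]{CM}, where $\alpha$ also serves to keep the
bumps far from the origin. Estimates in supremum-type norms, uniform in the
number of bumps, are central to \cite{AW,ZZ}. Reduction by convexity
\cite{Am}, exponential weights \cite{Ag} and the differentiation of a minimum
value \cite{Da} are classical devices. Our contribution is the penalized
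formulation that lets them do the work.

Section 2 introduces the penalized functional and proves its convexity.
Section 3 sets up the max-min scheme. Section 4 shows that, for small $b$, the
maximum is attained at an interior point, and Section 5 concludes the proof.

\section{Variational framework and tools}

Our notation is as follows.
\begin{itemize}
\item $\|u\|^2=\int(|\D u|^2+a_\infty u^2)$ is the squared norm of
$H^1=H^1(\R^N)$. Integrals are over $\R^N$ unless a domain is shown.
\item $|\cdot|_s$ and $|\cdot|_{s,\Omega}$ are the norms of $L^s(\R^N)$ and
$L^s(\Omega)$. We write $B_R(y)$ for an open ball, and $B_R=B_R(0)$.
\item $g_y=g(\cdot-y)$, $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and
$u^+=u\vee0$.
\item $\chi\in C_c^\infty(B_1;[0,1])$ is a fixed radial function equal to $1$
on $B_{1/2}$.
\end{itemize}

Put $f(x,s)=(s^+)^p-b(x)(s^+)^q$ and $F(x,s)=\int_0^sf(x,\sigma)\,d\sigma$.
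The action and the limit action are the $C^1$ functionals on $H^1$ given by
\[
I(u)=\frac12\int(|\D u|^2+au^2)-\int F(x,u),\qquad
I_\infty(u)=\frac12\|u\|^2-\frac1{p+1}\int(u^+)^{p+1}.
\]
We quote two classical results. For the first see \cite{BL,GNN,K} and
\cite[Chapter 4]{AM}. The second is a case of \cite[Theorem 8.17]{GT}.

\begin{lemma}\label{ground}
The equation $-\Delta w+a_\infty w=w^p$ has a smooth positive radial solution
$w$, strictly decreasing in $|x|$, such that:
\begin{itemize}
\item[(i)] $w+|\D w|\le Ce^{-\sqrt{a_\infty}|x|}$;
\item[(ii)] $w$ minimizes $\|u\|/|u|_{p+1}$ on $H^1\setminus\{0\}$;
\item[(iii)] every solution $v\in H^1$ of $-\Delta v+a_\infty v=pw^{p-1}v$ is
a linear combination of $\partial_1w,\dots,\partial_Nw$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{local}
If $v\in H^1$ solves $-\Delta v+Vv=g$ weakly in $B_2(z)$, with $|V|\le M$ and
$g$ bounded, then
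$|v|_{\infty,B_1(z)}\le C(N,M)\big(|v|_{2,B_2(z)}+|g|_{\infty,B_2(z)}\big)$.
\end{lemma}

We write $w(s)$ for the value of $w$ on $|x|=s$, and set
$m_\infty=I_\infty(w)$. For $t>0$,
\begin{equation}\label{one}
I(tw_y)=I_\infty(tw)-\frac{t^2}2\int\alpha w_y^2
+\frac{t^{q+1}}{q+1}\int bw_y^{q+1},
\end{equation}
and $I_\infty(tw)=\big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\big)\|w\|^2<m_\infty$
if $t\ne1$.

The penalty is built from the $\R^{N+1}$-valued functions
\[
Z=(w,-\partial_1w,\dots,-\partial_Nw),\qquad
\psi^R(x)=R\,\chi(x/R)\,w^{p-1}(x)\,Z(x).
\]

\begin{lemma}\label{ball}
If $R$ is large enough, then for all $v\in H^1(B_R)$
\[
\int_{B_R}\big(|\D v|^2+(a_\infty-pw^{p-1})v^2\big)
+\Big|\int_{B_R}v\,\psi^R\Big|^2\ \ge\ \frac3R\int_{B_R}v^2 .
\]
\end{lemma}

\begin{proof}
Let $Q(v)=\|v\|^2-p\int w^{p-1}v^2$. We first check that
\begin{equation}\label{nd}
v\in H^1,\quad Q(v)\le0,\quad \int v\,w^{p-1}Z=0
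\qquad\Longrightarrow\qquad v=0 .
\end{equation}
The second order condition for the minimum in Lemma \ref{ground}(ii) says that
$Q\ge0$ on $H=\{u\in H^1:\int w^pu=0\}$. A function $v$ as in \eqref{nd}
therefore minimizes $Q$ on $H$, and $Q'(v)$ vanishes on $H$. Also
$Q'(v)[w]=2(1-p)\int w^pv=0$. Hence $Q'(v)=0$, and $v=\tau\cdot\D w$ for some
$\tau\in\R^N$, by Lemma \ref{ground}(iii). The last assumption in \eqref{nd}
now gives $\int w^{p-1}v^2=0$, so $v=0$.

If the lemma is false, there are $R_n\to\infty$ and $v_n\in H^1(B_{R_n})$ with
\[
\int_{B_{R_n}}(|\D v_n|^2+a_\infty v_n^2)=1,\qquad
1+\Big|\int_{B_{R_n}} v_n\psi^{R_n}\Big|^2\le p\int_{B_{R_n}}w^{p-1}v_n^2+o(1).
\]
A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in
$L^2_{\rm loc}$, to some $v\in H^1$ with $\|v\|\le1$. By the decay of $w$ we
get $p\int w^{p-1}v^2\ge1$, so $v\ne0$ and $Q(v)\le0$. The integrals
$\int v_n\psi^{R_n}$ are bounded, so
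$\int v\,w^{p-1}Z=\lim R_n^{-1}\int v_n\psi^{R_n}=0$. This contradicts
\eqref{nd}.
\end{proof}

Fix $R\ge2$ so large that Lemma \ref{ball} holds and that, with $\kappa:=1/R$,
\begin{equation}\label{R}
p\,w(R)^{p-1}+2\kappa\le a_0 .
\end{equation}
Write $\psi=\psi^R$. For $\xi=(t,y)\in\R\times\R^N$ and $u\in L^2(\R^N)$,
define the vector of moments
\[
r(\xi,u)=\int(u-tw_y)\,\psi_y=\int u\,\psi_y-t\int w\,\psi\ \in\R^{N+1}.
\]
It involves only the values of $u$ on $B_R(y)$. The Jacobian matrix
$D_\xi r(\xi,u)$ has columns $-\int w\psi$ and
$-\int u(\cdot+y)\,\partial_j\psi$, $j=1,\dots,N$. When $u=w_y$, an
integration by parts shows that it equals
$-R\int\chi(x/R)\,w^{p-1}Z\otimes Z$. This matrix is diagonal by symmetry, and
its diagonal entries are negative. So we can fix $\delta>0$, as small as we
please, such that
\begin{gather}
|u-w_y|_{\infty,B_R(y)}\le\delta\quad\Longrightarrow\quad
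D_\xi r(\xi,u)\text{ is invertible},\label{inv}\\
2\delta\le w(R),\qquad p(s+2\delta)^{p-1}\le ps^{p-1}+\kappa
\quad\text{for }0\le s\le w(0).\label{delta}
\end{gather}
Next let $\rho\ge2R$ be so large that
\begin{equation}\label{rho}
w(\rho/2)+w(0)/\rho\le\delta,\qquad \alpha(x)\le\kappa\quad\text{for }|x|\ge\rho .
\end{equation}
It will be fixed after Proposition \ref{min}.

Let $\cK_k$ be the closed set of configurations $X=(\xi_1,\dots,\xi_k)$,
$\xi_i=(t_i,y_i)$, with
\begin{equation}\label{K}
|t_i-1|\le1/\rho,\qquad |y_i-y_j|\ge2\rho\ \ (i\ne j),\qquad |y_i|\ge2\rho .
\end{equation}
\emph{The last condition is omitted if $\alpha=0$ a.e.} For $X\in\cK_k$ set
\begin{gather*}
W_X(x)=\sum_{i=1}^k\chi\Big(\frac{x-y_i}\rho\Big)w_{y_i}(x),\qquad
\cC_X=\{u\in H^1: u\le W_X+2\delta\},\\
\Pi(X,u)=\frac12\sum_{i=1}^k|r(\xi_i,u)|^2,\qquad E_X(u)=I(u)+\Pi(X,u).
\end{gather*}
The terms of $W_X$ have disjoint supports. We identify $E_X'(u)$ with the
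distribution
\[
E_X'(u)=-\Delta u+au-f(x,u)+\sum_i r(\xi_i,u)\cdot\psi_{y_i}.
\]
We allow $k=0$, with $\cK_0=\{\emptyset\}$, $W_\emptyset=0$ and
$E_\emptyset=I$. For a single bump, \eqref{rho} gives
\begin{equation}\label{cut}
|tw_y-W_\xi|_\infty\le\delta\qquad\text{for }\xi=(t,y)\in\cK_1 .
\end{equation}

\begin{lemma}\label{convex}
For all $k\ge0$, $X\in\cK_k$ and $v\in H^1$,
\begin{equation}\label{Q}
Q_X(v):=\int\Big(|\D v|^2+\big(a-p(W_X+2\delta)^{p-1}\big)v^2\Big)
+\sum_i\Big|\int v\,\psi_{y_i}\Big|^2\ge\kappa|v|_2^2 .
\end{equation}
Consequently
\begin{equation}\label{cvx}
E_X(v)\ge E_X(u)+E_X'(u)[v-u]+\frac\kappa2|v-u|_2^2
\qquad\text{for all }u,v\in\cC_X .
\end{equation}
\end{lemma}

\begin{proof}
On $B_R(y_i)$ we have $W_X=w_{y_i}$ and $\alpha\le\kappa$ a.e. By
\eqref{delta}, the coefficient of $v^2$ is there at least
$a_\infty-pw_{y_i}^{p-1}-2\kappa$. Outside these disjoint balls
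$W_X\le w(R)$, and the coefficient is at least $\kappa$ by \eqref{R} and
\eqref{delta}. Applying Lemma \ref{ball} in each ball and adding, we get
\eqref{Q}.

Since $b\ge0$, we have $\partial_sf(x,s)\le p(W_X+2\delta)^{p-1}$ for
$s\le W_X+2\delta$. Taylor's formula then gives
\begin{equation}\label{taylor}
E_X(v)\ge E_X(u)+E_X'(u)[v-u]+\tfrac12Q_X(v-u)
\end{equation}
for $u,v\in\cC_X$, and \eqref{cvx} follows.
\end{proof}

Taking $X=\emptyset$ and $u=0$ in \eqref{cvx}, we obtain in particular
\begin{equation}\label{small}
I(v)\ge\frac\kappa2|v|_2^2\qquad\text{if }v\in H^1,\ v\le2\delta .
\end{equation}

\section{The max-min scheme}

We begin with the minimization in $u$.

\begin{prop}\label{min}
If $\rho$ is large enough, independently of $b$, and $|b|_\infty\le1/\rho$,
then for all $k\ge0$ and $X\in\cK_k$ there is $u_X\in H^1$ with
\[
E_X'(u_X)=0,\qquad |u_X-W_X|_\infty\le\delta .
\]
It is the unique minimizer of $E_X$ on $\cC_X$.
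\end{prop}

\begin{proof}
In this proof the constants $C$ do not depend on $\rho$, $k$, $X$ or $b$.
Write $W=W_X$ and
\[
h:=E_X'(W)=(-\Delta W+a_\infty W-W^p)-\alpha W+bW^q
+\sum_i(1-t_i)\Big(\int w\psi\Big)\cdot\psi_{y_i}.
\]
The first term vanishes outside the disjoint annuli
$\rho/2\le|x-y_i|<\rho$, where it is small by Lemma \ref{ground}(i). Using
\eqref{K} for the other terms, we find
\begin{equation}\label{h}
|h|_\infty\le C\Big(e^{-\sqrt{a_\infty}\rho/2}+\sup_{|x|\ge\rho}\alpha
+\frac1\rho\Big).
\end{equation}

Let $\tilde E$ be defined like $E_X$, with $f$ replaced by
$\tilde f(x,s)=f\big(x,s\wedge(W(x)+2\delta)\big)$. The difference quotients
of $\tilde f$ in $s$ lie between $-C$ and $p(W+2\delta)^{p-1}$, so $\tilde E$
satisfies \eqref{taylor} for all $u,v\in H^1$. From \eqref{Q} and
$Q_X(v)\ge|\D v|_2^2-C|v|_2^2$ we get $\|v\|^2\le CQ_X(v)$. Thus $\tilde E$ is
a convex coercive $C^1$ functional, and it has a minimizer $u$. The function
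$\phi=u-W$ solves
\begin{equation}\label{phi}
-\Delta\phi+V\phi+\sum_i\Big(\int\phi\,\psi_{y_i}\Big)\cdot\psi_{y_i}=-h,
\end{equation}
where $V=a-\big(\tilde f(x,u)-\tilde f(x,W)\big)/\phi$, with $V=a$ where
$\phi=0$. Note that $|V|\le C$ and $V\ge a-p(W+2\delta)^{p-1}$.

Let $z\in\R^N$, $\gamma>0$, $\theta(x)=e^{-\gamma|x-z|}$ and $v=\theta\phi$.
We test \eqref{phi} with $\theta^2\phi$. For the gradient term,
$\D\phi\cdot\D(\theta^2\phi)=|\D v|^2-\gamma^2v^2$. For the sum, we use that
$|\theta(x')/\theta(x)-1|\le e^{2\gamma R}-1$ when $x,x'\in B_R(y_i)$:
\begin{align*}
\Big(\int\phi\,\psi_{y_i}\Big)\cdot\Big(\int\theta^2\phi\,\psi_{y_i}\Big)
&=\iint\frac{\theta(x')}{\theta(x)}\,v(x)v(x')\,
\psi_{y_i}(x)\cdot\psi_{y_i}(x')\,dx\,dx'\\
&\ge\Big|\int v\,\psi_{y_i}\Big|^2
-(e^{2\gamma R}-1)\,|\psi|_2^2\,|v|_{2,B_R(y_i)}^2 .
\end{align*}
Fix $\gamma$ so that $\gamma^2+(e^{2\gamma R}-1)|\psi|_2^2\le\kappa/2$. Then,
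by \eqref{Q},
\[
\frac\kappa2|v|_2^2\le Q_X(v)-\frac\kappa2|v|_2^2\le-\int h\,\theta v
\le|h|_\infty|\theta|_2|v|_2 .
\]
Hence $|\phi|_{2,B_R(z)}\le C|h|_\infty$ for every $z$. In particular the sum
in \eqref{phi}, whose terms have disjoint supports, is bounded by
$C|h|_\infty$. Lemma \ref{local} now gives $|\phi|_\infty\le C|h|_\infty$. By
\eqref{h}, this is at most $\delta$ when $\rho$ is large. The truncation is
then inactive, so $E_X'(u)=0$. The last assertion follows from \eqref{cvx}.
\end{proof}

From now on $\rho$ is fixed and $|b|_\infty\le1/\rho$. We define
\[
\mu(X)=\min_{\cC_X}E_X=E_X(u_X),\qquad \mu_k=\sup_{\cK_k}\mu .
\]
In particular $u_\emptyset=0$ and $\mu_0=0$.

\begin{lemma}\label{diff}
Let $k\ge1$. The function $\mu$ is continuous on $\cK_k$. It is differentiable
at each interior point $X$, and $\D\mu(X)=(\D_X\Pi)(X,u_X)$, where $\D_X\Pi$
is the gradient at fixed $u$.
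\end{lemma}

\begin{proof}
If $Y\in\cK_k$ is close to $X$, then $|W_Y-W_X|_\infty\le\delta$, so
$u_Y\in\cC_X$ and $u_X\in\cC_Y$. Thus
$E_X(u_Y)\ge\mu(X)+\frac\kappa2|u_Y-u_X|_2^2$ by \eqref{cvx}, and
$\mu(Y)\le E_Y(u_X)$. These two inequalities read
\[
\Pi(Y,u_Y)-\Pi(X,u_Y)+\frac\kappa2|u_Y-u_X|_2^2\le\mu(Y)-\mu(X)
\le\Pi(Y,u_X)-\Pi(X,u_X).
\]
As $|u_Y|_\infty$ is bounded, both differences of $\Pi$ are $O(|Y-X|)$. So
$\mu(Y)\to\mu(X)$ and $u_Y\to u_X$ in $L^2$ when $Y\to X$. Since $\D_X\Pi$ is
continuous on $\R^{k(N+1)}\times L^2$, both differences are in fact equal to
$(\D_X\Pi)(X,u_X)\cdot(Y-X)+o(|Y-X|)$, and the lemma follows.
\end{proof}

The next result says that a new bump, placed far out in the cone, raises $\mu$
by more than $m_\infty$. This is the only place where $(h_4)$ is used.

\begin{prop}\label{add}
Assume $(h_4)$ and $(q+1)\,w(0)^{q-1}|b|_\infty<\kappa$. Then
\[
\mu_{k+1}>\mu(X)+m_\infty\qquad\text{for all }k\ge0,\ X\in\cK_k .
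\]
\end{prop}

\begin{proof}
Here the constants may depend on $X$ and $b$. Let $u=u_X$.

\emph{Step 1: decay of $u$.} Outside a ball, $-\Delta u+Vu=0$ with the bounded
potential $V=a+b(u^+)^{q-1}-(u^+)^{p-1}$. By Lemma \ref{local}, $u\to0$ at
infinity. Hence there is $L$ such that, for $|x|>L$, this equation holds and
$V\ge\eta^2$. In that region $G=Ce^{-\eta|x|}$ satisfies $-\Delta G+VG\ge0$.
Choose $C$ so that $G\ge|u|$ on $B_{L+1}$. Testing with $(\pm u-G)^+$ gives
$|u|\le Ce^{-\eta|x|}$ in $\R^N$.

\emph{Step 2: size of the errors.} Let $y=n\bar\zeta$ with $n\to\infty$. We
have $e^{-\eta|x|}\le e^{-\eta n}e^{\eta|x-y|}$ and $\eta<\sqrt{a_\infty}$. So
Step 1 and Lemma \ref{ground}(i) give
\begin{equation}\label{err}
\int|u|w_y+\Big|\int u\,\psi_y\Big|+\sum_i\Big|\int w_y\psi_{y_i}\Big|
=O(e^{-\eta n}).
\end{equation}
Furthermore $\alpha(x)\le Ce^{-\eta n}e^{2\eta|x-y|}$ a.e. This follows from
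$(h_4)$ in $B_{n/2}(y)\subset\overline\cD$, and from $\alpha\le a_\infty$
outside that ball. Finally, $B_1(y)\subset\cD$ for large $n$ because $\Theta$
is open, and so $e^{\eta n}\inf_{B_1(y)}b\to\infty$. Therefore
\begin{equation}\label{gain}
\int\alpha w_y^2=O(e^{-\eta n}),\qquad
e^{\eta n}\beta_n\to+\infty,\quad\text{where }\beta_n:=\int bw_y^{q+1}.
\end{equation}

\emph{Step 3: comparison.} For large $n$ the configuration $Y=(X,(1,y))$
belongs to $\cK_{k+1}$, and $v=u+w_y\in\cC_Y$ by \eqref{cut}. On bounded
intervals $f(x,\cdot)$ is Lipschitz, uniformly in $x$, and $f(x,0)=0$. Hence
\[
|F(x,v)-F(x,u)-F(x,w_y)|\le C|u|w_y,
\]
and $g:=f(x,v)-f(x,u)-f(x,w_y)$ satisfies
$g^2\le C(|u|\wedge w_y)^2\le C|u|w_y$. The equation for $w$ gives
$\int(\D u\cdot\D w_y+auw_y)=\int u\,(w_y^p-\alpha w_y)$, which is
$O(\int|u|w_y)$. By \eqref{one}, \eqref{err} and \eqref{gain},
\[
E_Y(v)=E_X(u)+I(w_y)+O(e^{-\eta n})
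=\mu(X)+m_\infty+\frac{\beta_n}{q+1}+O(e^{-\eta n}).
\]
Since $E_X'(u)=0$, we also have
\[
E_Y'(v)=bw_y^q-\alpha w_y-g+\sum_i\Big(\int w_y\psi_{y_i}\Big)\cdot\psi_{y_i}
+\Big(\int u\,\psi_y\Big)\cdot\psi_y ,
\]
so that $|E_Y'(v)|_2^2\le2w(0)^{q-1}|b|_\infty\beta_n+O(e^{-\eta n})$. Now
\eqref{cvx} and Young's inequality yield
\begin{align*}
\mu(Y)=E_Y(u_Y)&\ge E_Y(v)-\frac1{2\kappa}|E_Y'(v)|_2^2\\
&\ge\mu(X)+m_\infty
+\Big(\frac1{q+1}-\frac{w(0)^{q-1}|b|_\infty}\kappa\Big)\beta_n-Ce^{-\eta n}.
\end{align*}
The coefficient of $\beta_n$ is positive. By \eqref{gain},
$\mu(Y)>\mu(X)+m_\infty$ for large $n$.
\end{proof}

\section{The max-min for small $|b|_\infty$}

We now bound from above what a single bump can contribute to $\mu$. For
$X\in\cK_k$ and $1\le i\le k$, set
\[
\ell_i(X)=\big(m_\infty-I_\infty(t_iw)\big)
+\frac\kappa8\sum_{j\ne i}\int_{B_R(y_j)}w_{y_i}^2
+\frac18\int\alpha w_{y_i}^2 .
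\]
The three terms are nonnegative, and they correspond to the three conditions
in \eqref{K}.

\begin{lemma}\label{remove}
For all $k\ge1$, $X\in\cK_k$ and $1\le i\le k$,
\begin{equation}\label{up}
\mu(X)\le\mu_{k-1}+m_\infty-\ell_i(X)+\int b\,(2w_{y_i})^{q+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X'\in\cK_{k-1}$ be obtained from $X$ by deleting $\xi_i$. Put $u=u_{X'}$
and $v=t_iw_{y_i}$. By Proposition \ref{min} and \eqref{cut}, $u$ and $v$
differ by at most $\delta$ from $W_{X'}$ and $W_{\xi_i}$ respectively. The
latter functions are nonnegative and have disjoint supports. Hence
$u\vee v\in\cC_X$ and $u\wedge v\le\delta$. Since $w(R)\ge2\delta$, we also
have
\[
v\ge\delta\ge u\ \text{ on }B_R(y_i),\qquad
u\ge\delta\ge v\ \text{ on }B_R(y_j),\ j\ne i .
\]
It follows that $r(\xi_i,u\vee v)=0$ and $\Pi(X,u\vee v)=\Pi(X',u)$. The
identity $I(u\vee v)+I(u\wedge v)=I(u)+I(v)$ and \eqref{small} now give
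\[
\mu(X)\le E_X(u\vee v)=\mu(X')+I(v)-I(u\wedge v)
\le\mu_{k-1}+I(v)-\frac\kappa2\sum_{j\ne i}\int_{B_R(y_j)}v^2 .
\]
We conclude by \eqref{one}, because $\frac12\le t_i\le2$.
\end{proof}

\begin{prop}\label{max}
There is $B>0$, independent of $b$ and $k$, with the following property. If
$(h_4)$ holds and $|b|_\infty<B$, then for every $k\ge1$ the supremum $\mu_k$
is attained at an interior point of $\cK_k$.
\end{prop}

\begin{proof}
At a boundary point $X$ of $\cK_k$, one of the conditions in \eqref{K} is an
equality for some $i$. The corresponding term of $\ell_i(X)$ is then at least
\[
m_\infty-\max_\pm I_\infty\big((1\pm\tfrac1\rho)w\big),\qquad
\frac\kappa8|B_R|\,w(2\rho+R)^2,\qquad
\frac18\int\alpha(x)\,w(|x|+2\rho)^2dx,
\]
respectively. The first two numbers are positive. So is the third, except when
$\alpha=0$ a.e., and in that case the third condition is absent. Hence there
is $\ell>0$, independent of $k$ and $b$, with
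\begin{equation}\label{bdry}
\max_i\ell_i(X)\ge\ell\qquad\text{for all }X\in\partial\cK_k .
\end{equation}
We set
\[
B=\min\Big\{\frac1\rho,\ \frac\kappa{(q+1)w(0)^{q-1}},\
\frac{\ell}{\int(2w)^{q+1}}\Big\}
\]
and argue by induction on $k$.

Suppose that $\mu_{k-1}$ is attained, as it is for $k=1$. Then $\mu_k$ is
finite by \eqref{up}. By Proposition \ref{add}, there is $\sigma>0$ with
$\mu_k>\mu_{k-1}+m_\infty+\sigma$. The set
\[
S=\{X\in\cK_k:\ \mu(X)\ge\mu_{k-1}+m_\infty+\sigma\}
\]
is nonempty, and it is closed by Lemma \ref{diff}. For $X\in S$ and every $i$,
\eqref{up} gives
\[
\sigma+\ell_i(X)\le\int b\,(2w_{y_i})^{q+1}<\ell .
\]
The integral tends to $0$ as $|y_i|\to\infty$, by $(h_1)$ and dominated
convergence. So $S$ is compact. By \eqref{bdry}, $S$ does not meet
$\partial\cK_k$. A maximum point of $\mu$ on $S$ is therefore an interior
point of $\cK_k$ at which $\mu_k$ is attained.
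\end{proof}

\section{Proof of Theorem \ref{T}}

The constants were chosen in the order $R,\delta,\rho,B$, and they depend only
on $N,p,q$ and $a$. Let $|b|_\infty<B$ and $k\ge1$. Let $X$ be the interior
maximum point given by Proposition \ref{max}, and put $u_k=u_X$. By Lemma
\ref{diff},
\[
0=\D_{\xi_i}\mu(X)=\big(D_\xi r(\xi_i,u_k)\big)^{T}\,r(\xi_i,u_k),
\qquad i=1,\dots,k .
\]
Since $|u_k-w_{y_i}|\le\delta$ on $B_R(y_i)$, these matrices are invertible by
\eqref{inv}. Thus $r(\xi_i,u_k)=0$ for all $i$, and $I'(u_k)=E_X'(u_k)=0$.

Testing this equation with $u_k\wedge0$ shows that $u_k\ge0$, so $u_k$ solves
$(P)$. It is bounded and nonzero, hence positive by the strong maximum
principle. Moreover $u_k\ge\delta$ on $k$ disjoint balls of radius $R$, so
$|u_k|_2^2\ge k\delta^2|B_R|\to\infty$. The sequence $\{u_k\}$ therefore
contains infinitely many distinct solutions.

Finally, $|W_X-\max_iw_{y_i}|_\infty\le w(\rho/2)\le\delta$, so
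$|u_k-\max_iw_{y_i}|_\infty\le2\delta$. The last assertion of the theorem
follows by choosing $\delta\le\e/2$ and $\rho\ge1/\e$.\qed

\end{document}
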